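\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\smnoind}{\smallskip\noindent}

\begin{document}

\title[Amenable Fr\'echet algebras]{Amenable Fr\'echet algebras without bounded approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An amenable Banach algebra has a bounded approximate identity and a bounded approximate diagonal.
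Pirkovskii extended this to quasinormable locally $m$-convex Fr\'echet algebras, leaving the general case open.
We show that both conclusions fail in general.
In fact, a compact space is the character space of a semisimple unital commutative Fr\'echet algebra that is both amenable and Montel if and only if it is metrizable and has only finitely many isolated points.
In particular, there is a reflexive amenable Fr\'echet algebra of continuous functions on $[0,1]$ with no bounded approximate diagonal.
All its closed maximal ideals are amenable, and none of them has a bounded approximate identity.
\end{abstract}

\maketitle

\section{Introduction}

Amenable Banach algebras were introduced by Johnson in 1972 (see \cite{Joh1}).
A Banach algebra is \emph{amenable} when all its continuous derivations into dual Banach bimodules are inner.
Two facts lie at the base of the theory (see \cite{Joh1} and \cite{Joh2}):
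\begin{quotation}
an amenable Banach algebra has a bounded approximate identity, and a Banach algebra is amenable if and only if it has a bounded approximate diagonal.
\end{quotation}

Helemskii's definition of amenability, in terms of flatness, makes sense for Fr\'echet algebras as well (see \cite{Hel}).
In \cite{Pir}, Pirkovskii proved that a locally $m$-convex Fr\'echet algebra is amenable in this sense exactly when it is a reduced inverse limit of amenable Banach algebras.
Such an algebra has a \emph{locally} bounded approximate identity and a \emph{locally} bounded approximate diagonal: for each defining seminorm there are nets that work for that seminorm.
He showed that the word ``locally'' can be removed when the underlying Fr\'echet space is quasinormable.
He also found a commutative Fr\'echet--Montel algebra having a locally bounded approximate identity but no bounded one.
That example does not decide the matter for amenable algebras, and the following problem was left open:
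\begin{quotation}
does every amenable locally $m$-convex Fr\'echet algebra have a bounded approximate identity, or even a bounded approximate diagonal?
\end{quotation}

We answer both parts in the negative, by means of commutative algebras in which every bounded set is relatively compact.
This has no counterpart for Banach algebras, since a commutative amenable Banach algebra that is reflexive is finite dimensional (see \cite{GRW}).
Moreover, we determine the compact spaces on which such algebras of functions exist.

Our results are gathered in the next theorem.
From now on, Fr\'echet algebras are always locally $m$-convex.

\begin{thm}\label{thm:main}
Let $X$ be a non-empty compact Hausdorff space.

\medskip\noindent
(a) The two conditions below are equivalent.
\begin{enumerate}[\ \ ({M}1).]
\item $X$ is metrizable and has only finitely many isolated points.
\item $X$ is the character space of a semisimple unital commutative Fr\'echet algebra $A$ that is amenable and Montel.
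\end{enumerate}

\medskip\noindent
(b) Let $A$ be as in (M2) and let $x\in X$. The ideal $M_x:=\{f\in A: f(x)=0\}$ is an amenable Fr\'echet algebra, and the three conditions below are equivalent.
\begin{enumerate}[\ \ ({I}1).]
\item $x$ is isolated in $X$.
\item $M_x$ has a bounded approximate identity.
\item The derivation $f\mapsto f-f(x)$ from $A$ to $M_x$ is inner, where $A$ acts by multiplication on the left and through evaluation at $x$ on the right.
\end{enumerate}

\medskip\noindent
(c) An algebra $A$ as in (M2) has a bounded approximate diagonal if and only if $X$ is finite.
\end{thm}

Most of the work goes into the implication (M1)$\Rightarrow$(M2).
Amenability asks for one approximate diagonal for each seminorm, and does not require these to be related.
We make them as unrelated as possible.
They are assembled from unimodular functions that oscillate on widely separated scales, with different seminorms using different scales.
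A set that is bounded for all the seminorms then has uniformly small components at fine scales, and is therefore relatively compact.

Three ingredients are classical.
Diagonals obtained by averaging over F{\o}lner sets come from Johnson's theory of amenable group algebras.
The uniform smallness of the Fourier coefficients of $e^{i\lambda\sin s}$ is familiar from the study of changes of variable in the Wiener algebra (see \cite[Chapter VI]{Kah}).
Our weights are arranged as in the Grothendieck--K\"othe example of a Montel space that is not a Schwartz space (see \cite[\S 31.5]{Kot}).

\section{Notations}

All algebras are complex, and $\BN=\{1,2,\dots\}$.
A \emph{Fr\'echet algebra} is a complete Hausdorff topological algebra $A$ whose topology is given by submultiplicative seminorms $p_1\leq p_2\leq\cdots$.
We write $A_n$ for the completion of $A/\ker p_n$, so that $A=\varprojlim A_n$.
We call $A$ \emph{Montel} if its bounded subsets are relatively compact.
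In this case, $A$ is reflexive and separable (see \cite[\S 27.2]{Kot}).

The \emph{character space} of a commutative Fr\'echet algebra is the set of its non-zero continuous multiplicative linear functionals, with the weak$^*$-topology.
The algebra is \emph{semisimple} if these functionals separate its elements, and we then regard it as an algebra of functions.

A \emph{Banach $A$-bimodule} is a Banach space with a jointly continuous bimodule structure over $A$.
We say that $A$ is \emph{amenable} if every continuous derivation from $A$ to the dual of a Banach $A$-bimodule is inner.
This holds if and only if every $A_n$ is amenable (Lemma \ref{lem:steps}).
Thus, by the theorem of Pirkovskii quoted above, it agrees with Helemskii's definition.

Let $\mathrm{m}:A\ptp A\to A$ be the product map on the completed projective tensor product.
An \emph{approximate diagonal} is a net $\{d_\alpha\}$ in $A\ptp A$ satisfying
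$$a\cdot d_\alpha-d_\alpha\cdot a\to 0\quad\text{and}\quad \mathrm{m}(d_\alpha)a\to a\qquad(a\in A).$$
It is \emph{bounded} if it is bounded for each projective tensor seminorm $p_n\otimes p_n$.
Likewise, an approximate identity is \emph{bounded} if it is bounded for each $p_n$.
In both cases the bound may depend on $n$.

In Section 3, and in Section 4 up to Theorem \ref{thm:exist}, $(X,\rho)$ is a non-empty compact metric space without isolated points, of diameter at most $1$.
We fix a non-atomic Borel probability measure $\mu$ on $X$ with full support (Lemma \ref{lem:equi}(a)).
We denote by $\Lip(X)$ the Banach algebra of Lipschitz functions on $X$, with its usual norm.
A function is \emph{unimodular} if its modulus is identically $1$.
A \emph{partition of unity} will mean a finite family of non-zero, non-negative Lipschitz functions with sum $1$.

Finally, $\nu(j)$ is the largest power of $2$ that divides $j\in\BN$, and
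$$\eta_j:=2^{-j^2}\qquad (j\geq 0).$$

\section{Oscillating approximate diagonals of $\Lip(X)$}

The lemma below is the heart of the construction.
It provides a tensor that almost commutes with finitely many given functions, although its legs, and all their short products, are either equal to $1$ or almost orthogonal to those functions.

\begin{lem}\label{lem:key}
Let $\Phi\subseteq\Lip(X)$ be finite, $k\in\BN$, $C\geq 1$ and $\epsilon>0$.
There exist a finite set $L\subseteq \Lip(X)$ of unimodular functions, closed under complex conjugation, and a convex combination $d$ of the tensors $h\otimes\bar h$ ($h\in L$) with the following properties.

\smnoind
(a) If $v\neq 1$ is a product of at most $k$ elements of $L$, repetitions allowed, then $|\int v\phi\,d\mu|\leq\epsilon$ for all $\phi\in\Phi$.

\smnoind
(b) If $p$ is a continuous submultiplicative norm on $\Lip(X)$ with $p(1)=1$ and $p(h)\leq C$ ($h\in L$), then $(p\otimes p)(\phi\cdot d-d\cdot\phi)\leq\epsilon$ for all $\phi\in\Phi$.
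\end{lem}

\begin{proof}
A real Lipschitz function $f$ with $\|f\|_\infty\leq 1/2$ is the imaginary part of the unimodular Lipschitz function $\sqrt{1-f^2}+if$.
Hence the unimodular elements span $\Lip(X)$.
After decreasing $\epsilon$, we may assume that $\Phi=\{u_1,\dots,u_K\}$ consists of unimodular functions.

We choose a number $\lambda$, an integer $R$ and a map $b$, in this order.
By Lemma \ref{lem:bessel}, there is $\lambda>0$ with
\begin{equation}\label{eqt:lambda}
\Big|\frac1{2\pi}\int_0^{2\pi}e^{i(m\lambda\sin s+ls)}\,ds\Big|\ \leq\ \frac\epsilon2\qquad\big((m,l)\in\BZ^2\setminus\{0\}\big).
\end{equation}
(When $m=0$, the integral vanishes.)
Take $R\in\BN$ with
\begin{equation}\label{eqt:R}
C^3e^{\lambda C}(1+\lambda C)\ \leq\ \epsilon R.
\end{equation}
For $z=(m,l)\in\BZ^K\times\BZ^K$ and $s\in\BR^K$, put
$$u^m:=\prod_{\kappa=1}^K u_\kappa^{m_\kappa},\qquad
\Xi_z(s):=\prod_{\kappa=1}^K e^{i(m_\kappa\lambda\sin s_\kappa+l_\kappa s_\kappa)}.$$
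If $z\neq0$, then \eqref{eqt:lambda} shows that the mean of $\Xi_z$ over $[0,2\pi]^K$ has modulus at most $\epsilon/2$.
Lemma \ref{lem:equi}(b) therefore gives a Lipschitz map $b:X\to\BR^K$ such that the functions $h_z:=u^m\,(\Xi_z\circ b)$ satisfy
\begin{equation}\label{eqt:b}
\Big|\int h_z\phi\,d\mu\Big|\ \leq\ \epsilon\qquad(\phi\in\Phi;\ 0<\|z\|_\infty\leq kR).
\end{equation}
The map $z\mapsto h_z$ is a homomorphism from $\BZ^{2K}$ to the group of unimodular Lipschitz functions.
Set $Q:=\{z\in\BZ^{2K}:\|z\|_\infty\leq R\}$ and
$$L:=\{h_z:z\in Q\},\qquad d:=\frac1{|Q|}\sum_{z\in Q}h_z\otimes h_{-z}.$$

\smnoind
(a) Such a product equals $h_z$ for some $z$ with $0<\|z\|_\infty\leq kR$, so \eqref{eqt:b} applies.

\smnoind
(b) Let $B$ be the completion of $\Lip(X)$ under $p$.
Consider the bounded derivation $\partial:B\to B\ptp B$ given by $\partial f:=f\cdot d-d\cdot f$.
If $e$ or $-e$ is a standard basis vector of $\BZ^{2K}$, then
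$$\partial h_e\ =\ \frac1{|Q|}\Big(\sum_{z\in Q+e}h_z\otimes h_{e-z}-\sum_{z\in Q}h_z\otimes h_{e-z}\Big).$$
Only $2|Q|/(2R+1)$ terms remain after cancellation.
In each of them, one leg lies in $L$ and the other is a product of two elements of $L$.
Consequently,
\begin{equation}\label{eqt:folner}
\|\partial h_e\|\ \leq\ C^3/R.
\end{equation}

Fix $\kappa$.
The functions $\alpha:=u_\kappa e^{i\lambda\sin b_\kappa}$, $\beta:=e^{ib_\kappa}$ and $\bar\beta$ are all of the form $h_e$, and
$$u_\kappa=\alpha\exp(y),\qquad\text{where }\ y:=\tfrac\lambda2(\bar\beta-\beta).$$
The exponential series converges in $\Lip(X)$, and hence in $B$.
We have $p(y)\leq\lambda C$ and $\|\partial y\|\leq\lambda C^3/R$, while the Leibniz rule gives $\|\partial\exp(y)\|\leq e^{p(y)}\|\partial y\|$.
Thus, by \eqref{eqt:folner} and \eqref{eqt:R},
$$\|\partial u_\kappa\|\ \leq\ \|\partial\alpha\|e^{p(y)}+p(\alpha)e^{p(y)}\|\partial y\|\ \leq\ \frac{C^3}{R}e^{\lambda C}(1+\lambda C)\ \leq\ \epsilon. \qedhere$$
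\end{proof}

We now use Lemma \ref{lem:key} repeatedly, on finer and finer scales.
With a number $\delta_j>0$ and a partition of unity $\CP_j$ we associate
$$\omega_j(f):=\sup_{\rho(x,y)\leq\delta_j}|f(x)-f(y)|,\qquad
E_jf:=\sum_{\phi\in\CP_j}\frac{\int f\phi\,d\mu}{\int\phi\,d\mu}\,\phi\qquad(f\in C(X)).$$
The operator $E_j$ is a finite rank contraction on $C(X)$ with range in $\Lip(X)$.
We start from $\delta_0:=1$ and $\CP_0:=\{1\}$.

\begin{prop}\label{prop:data}
For every $j\in\BN$ one can choose a finite conjugation-invariant set $L_j$ of unimodular Lipschitz functions, a convex combination $d_j$ of the tensors $h\otimes\bar h$ ($h\in L_j$), a number $\delta_j\in(0,\eta_j]$ and a partition of unity $\CP_j$, so that the following hold.
\begin{enumerate}[\ \ ({P}1).]
\item If $v\neq1$ is a product of at most $j$ elements of $L_j$, then
$$\|E_i(vE_{j-1}f)\|_\infty\leq\eta_j\|f\|_\infty\qquad(0\leq i<j;\ f\in C(X)).$$
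\item If $p$ is a continuous submultiplicative norm on $\Lip(X)$ with $p(1)=1$ and $p(h)\leq j^j$ ($h\in L_j$), then
$$(p\otimes p)(\phi\cdot d_j-d_j\cdot\phi)\leq 1/j\qquad(0\leq i<j;\ \phi\in\CP_i).$$
\item $\omega_j(h)\leq\eta_j$ for $h\in L_1\cup\dots\cup L_j$, and $\omega_j(E_if)\leq\eta_j\|f\|_\infty$ for $0\leq i<j$ and $f\in C(X)$.
\item $\|f-E_jf\|_\infty\leq\omega_j(f)$ for $f\in C(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that the choices have been made for all indices below $j$.
Let $\Phi$ consist of the products $\phi\psi$ with $\phi,\psi\in\CP_0\cup\dots\cup\CP_{j-1}$.
As $1\in\CP_0$, each such $\phi$ belongs to $\Phi$.
Obtain $L_j$ and $d_j$ from Lemma \ref{lem:key}, with $k=j$, $C=j^j$ and with $\epsilon\leq 1/j$ so small that
$$\epsilon\,|\CP_{j-1}|\ \leq\ \eta_j\int\psi\,d\mu\qquad(\psi\in\CP_0\cup\dots\cup\CP_{j-1}).$$
This gives (P2).
It also gives (P1), because $E_{j-1}f$ is a combination of the members of $\CP_{j-1}$ with coefficients of modulus at most $\|f\|_\infty$.

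Condition (P3) involves only finitely many Lipschitz functions, all of which have now been chosen.
It therefore holds once $\delta_j$ is small enough.
Finally, (P4) holds if the members of $\CP_j$ have supports of diameter at most $\delta_j$.
\end{proof}

We fix these choices, and note that (P4) is also true for $j=0$.
For $n\in\BN$, define
$$q_n(f):=\|f\|_\infty+\sum_{j\geq0}2^{jn}\omega_j(f)\qquad(f\in\Lip(X)).$$
Since $\delta_j\leq\eta_j$, this is a continuous norm on $\Lip(X)$.
It is submultiplicative, because $\omega_j(ff')\leq\|f\|_\infty\omega_j(f')+\omega_j(f)\|f'\|_\infty$.
Clearly, $q_n(1)=1$ and $q_n\leq q_{n+1}$.

\emph{From here on, $c$ denotes a positive constant that depends only on $n$ and may change from one occurrence to the next.}
We will often use the bounds
$$(i+1)\eta_i\leq c\,2^{-i(n+1)}\quad(i\geq 0)\qquad\text{and}\qquad\sum_{i\geq0}2^{i(n+1)}\eta_i\leq c.$$

\begin{lem}\label{lem:q}
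For $f\in\Lip(X)$ and $j\geq0$, one has
\begin{align}
q_n(E_jf)\ &\leq\ c\,\big(2^{jn}\|E_jf\|_\infty+2^{-j}\|f\|_\infty\big),\label{eqt:head}\\
q_n(f-E_jf)\ &\leq\ c\,\Big(\sum_{i\geq j}2^{in}\omega_i(f)+2^{-j}\|f\|_\infty\Big)\ \leq\ c\,2^{-j}q_{n+1}(f).\label{eqt:tail}
\end{align}
\end{lem}

\begin{proof}
Split the sum defining $q_n$ at the index $j$.
For $i\leq j$, use $\omega_i(E_jf)\leq2\|E_jf\|_\infty$, and also $\omega_i(f-E_jf)\leq2\|f-E_jf\|_\infty\leq 2\omega_j(f)$, which comes from (P4).
For $i>j$, Condition (P3) gives $\omega_i(E_jf)\leq\eta_i\|f\|_\infty$ and $\omega_i(f-E_jf)\leq\omega_i(f)+\eta_i\|f\|_\infty$.
It remains to note that $\sum_{i\leq j}2^{in}\leq2^{jn+1}$ and $\sum_{i>j}2^{in}\eta_i\leq c\,2^{-j}$.
\end{proof}

\section{Amenability and the Montel property}

In this section, we lower the norm $q_n$ by declaring the elements of $L_j$ to have size at most $\nu(j)^n$ whenever $2^n$ divides $j$.

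\begin{defn}\label{defn:p}
Let $n\in\BN$.

\smnoind
(a) An \emph{$n$-word} is a finite, possibly empty, list $g=((j_1,h_1),\dots,(j_\ell,h_\ell))$ with $j_k\in2^n\BN$ and $h_k\in L_{j_k}$.
We call $h_k$ a \emph{letter of level $j_k$}, and put
$$\hat g:=h_1\cdots h_\ell,\qquad w(g):=\nu(j_1)\cdots\nu(j_\ell).$$

\smnoind
(b) For $f\in\Lip(X)$, set
$$p_n(f):=\inf\sum_k q_n(f_k)\,w(g_k)^n,$$
the infimum being over all finite sums $f=\sum_kf_k\hat g_k$ with $f_k\in\Lip(X)$ and with $n$-words $g_k$.

\smnoind
(c) An \emph{$n$-atom} is a function $f\hat g$, where $g$ is an $n$-word and $q_n(f)w(g)^n\leq1$.
\end{defn}

The empty word shows that $p_n\leq q_n$.
Letters are unimodular and every $(n+1)$-word is an $n$-word, so $\|\cdot\|_\infty\leq p_n\leq p_{n+1}$.
Concatenation of words shows that $p_n$ is submultiplicative.
Thus, $p_n$ is a continuous submultiplicative norm on $\Lip(X)$ with $p_n(1)=1$.
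Observe also that a seminorm on $\Lip(X)$ which is at most $\gamma$ on all $n$-atoms is dominated by $\gamma p_n$.

Let $A$ be the completion of $\Lip(X)$ with respect to $\{p_n\}_{n\in\BN}$.
It is a unital commutative Fr\'echet algebra, and $A_n$ is the completion of $\Lip(X)$ under $p_n$.

\begin{prop}\label{prop:amen}
The algebra $A$ is amenable.
\end{prop}

\begin{proof}
Fix $n$, and let $j$ run through the infinite set $J:=\{j\in\BN:\nu(j)=2^n\}$.
For $h\in L_j$ we have $p_n(h)\leq\nu(j)^n=2^{n^2}$.
Hence $(p_n\otimes p_n)(d_j)\leq4^{n^2}$, and clearly $\mathrm m(d_j)=1$.
As $\nu(j)^n\leq j^j$, Condition (P2) shows that $\phi\cdot d_j-d_j\cdot\phi\to0$ in $A_n\ptp A_n$ for every $\phi\in\bigcup_i\CP_i$.
By \eqref{eqt:tail}, these functions span a dense subspace of $A_n$.
Therefore $\{d_j\}_{j\in J}$ is a bounded approximate diagonal for $A_n$.
Johnson's theorem and Lemma \ref{lem:steps}(a) finish the proof.
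\end{proof}

Put $\Delta_j:=E_j-E_{j-1}$ for $j\in\BN$.
The next lemma says that, up to summable errors, an atom lives on a single scale.

\begin{lem}\label{lem:atom}
Let $s>n$, and let $a=f\hat g$ be an $s$-atom.
There is an integer $t$, which is either $0$ or the level of a letter of $g$, such that for all $j\in\BN$,
$$q_n(\Delta_ja)\leq c\,2^{-j}\ \text{ if }j\neq t,\qquad q_n(\Delta_ja-a)\leq c\,2^{-j}\ \text{ if }j=t.$$
\end{lem}

\begin{proof}
Whenever the letters of $g$ of one level have product $1$, we delete them.
This leaves $\hat g$ unchanged and does not increase $w(g)$.
Let $\ell$ be the length of the resulting word, and let $\tau$ be its highest level ($\tau=0$ if it is empty).
Since $s\geq n+1$, we have
$$w(g)\geq2^\ell,\qquad\|f\|_\infty\leq1,\qquad\omega_i(f)\leq2^{-i(n+1)}\quad(i\geq0).$$
Moreover, (P3) gives $\omega_i(\hat g)\leq\ell\eta_i$ for $i\geq\tau$.

\smnoind
\emph{Case 1: $\ell\geq\tau$.}
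Here,
$$q_{n+1}(\hat g)\ \leq\ 1+2\sum_{i<\tau}2^{i(n+1)}+\ell\sum_{i\geq\tau}2^{i(n+1)}\eta_i\ \leq\ c\,2^{\ell(n+1)}\ \leq\ c\,w(g)^s.$$
Thus $q_{n+1}(a)\leq c$, and \eqref{eqt:tail} gives $q_n(a-E_ja)\leq c\,2^{-j}$ for all $j\geq0$.
The conclusion holds with $t=0$.

\smnoind
\emph{Case 2: $\ell<\tau$.}
We take $t=\tau$.
For $i\geq t$,
$$\omega_i(a)\ \leq\ \omega_i(f)+\ell\eta_i\ \leq\ c\,2^{-i(n+1)}.$$
The first inequality in \eqref{eqt:tail} now yields
\begin{equation}\label{eqt:above}
q_n(a-E_ja)\ \leq\ c\,2^{-j}\qquad(j\geq t).
\end{equation}

Write $a=va'$, where $v$ is the product of the letters of level $t$, and $a'$ is the product of $f$ and the remaining letters.
Then $v\neq1$, and $v$ has fewer than $t$ factors.
Furthermore, $\|a'\|_\infty\leq1$, and by (P3),
$$\omega_{t-1}(a')\ \leq\ 2^{-(t-1)(n+1)}+t\eta_{t-1}\ \leq\ c\,2^{-t(n+1)}.$$
For $0\leq j<t$, Conditions (P4) and (P1) give
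$$\|E_ja\|_\infty\ \leq\ \|a'-E_{t-1}a'\|_\infty+\|E_j(vE_{t-1}a')\|_\infty\ \leq\ \omega_{t-1}(a')+\eta_t\ \leq\ c\,2^{-t(n+1)}.$$
Inserting this into \eqref{eqt:head}, we get
\begin{equation}\label{eqt:below}
q_n(E_ja)\ \leq\ c\,2^{-j}\qquad(0\leq j<t).
\end{equation}
The conclusion follows from \eqref{eqt:above} and \eqref{eqt:below} by taking differences.
\end{proof}

\begin{prop}\label{prop:ineq}
For $n,r,N\in\BN$ with $r>n$, one has
\begin{equation}\label{eqt:main}
p_n(f-E_Nf)\ \leq\ 2^{-r}p_{n+1}(f)+c\,2^{-N}p_r(f)\qquad(f\in\Lip(X)).
\end{equation}
\end{prop}

\begin{proof}
Let $M>N$.
Denote by $T$ the set of multiples of $2^r$ in $\{N+1,\dots,M\}$, and by $S$ the set of the other integers in this range.
Then
$$E_M-E_N=\Delta_S+\Delta_T,\qquad\text{where }\ \Delta_S:=\sum_{j\in S}\Delta_j,\quad\Delta_T:=\sum_{j\in T}\Delta_j.$$
We estimate the two parts using different atoms.

If $a$ is an $r$-atom, then the integer $t$ of Lemma \ref{lem:atom} is a multiple of $2^r$, so $t\notin S$.
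Hence $p_n(\Delta_Sa)\leq c\,2^{-N}$, and it follows that
$$p_n(\Delta_Sf)\ \leq\ c\,2^{-N}p_r(f)\qquad(f\in\Lip(X)).$$

Now let $a=f'\hat g$ be an $(n+1)$-atom, with $t$ as in Lemma \ref{lem:atom}.
If $t\notin T$, then $p_n(\Delta_Ta)\leq c\,2^{-N}$.
If $t\in T$, then $p_n(\Delta_Ta-a)\leq c\,2^{-N}$.
In the latter case $w(g)\geq\nu(t)\geq2^r$, and so
$$p_n(a)\ \leq\ q_n(f')w(g)^n\ \leq\ w(g)^{-1}\ \leq\ 2^{-r}.$$
Consequently,
$$p_n(\Delta_Tf)\ \leq\ (2^{-r}+c\,2^{-N})\,p_{n+1}(f)\qquad(f\in\Lip(X)).$$

Add the two estimates and use $p_{n+1}\leq p_r$.
As $p_n(f-E_Mf)\to0$ by \eqref{eqt:tail}, we obtain \eqref{eqt:main} on letting $M\to\infty$.
\end{proof}

\begin{thm}\label{thm:exist}
The amenable Fr\'echet algebra $A$ is semisimple and Montel, and its character space is $X$.
\end{thm}

\begin{proof}
The inclusion of $\Lip(X)$ in $C(X)$ extends to a continuous homomorphism $\Gamma:A\to C(X)$.
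Each $E_N\Gamma$ is a continuous finite rank operator on $A$.
By density, \eqref{eqt:main} gives
\begin{equation}\label{eqt:main2}
p_n(f-E_N\Gamma f)\ \leq\ 2^{-r}p_{n+1}(f)+c\,2^{-N}p_r(f)\qquad(f\in A).
\end{equation}
If $\Gamma f=0$, we let $N\to\infty$ and then $r\to\infty$, and find that $p_n(f)=0$ for every $n$.
So $\Gamma$ is injective.

Every character of $\Lip(X)$ is a point evaluation, because this unital algebra is self-adjoint and inverse-closed in $C(X)$.
By density, the continuous characters of $A$ are exactly the maps $f\mapsto(\Gamma f)(x)$ with $x\in X$.
These are distinct and $X$ is compact, so the character space is homeomorphic to $X$.
In particular, $A$ is semisimple.

Let $\Omega\subseteq A$ be bounded, and fix $n\in\BN$ and $\epsilon>0$.
Choose $r>n$ so that the first term on the right of \eqref{eqt:main2} is at most $\epsilon$ on $\Omega$.
Then choose $N$ so that the second term is at most $\epsilon$ on $\Omega$.
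Every point of $\Omega$ is now within $p_n$-distance $2\epsilon$ of $E_N\Gamma(\Omega)$, which is a bounded subset of a finite dimensional space.
Hence $\Omega$ is totally bounded for every $p_n$.
Since $A$ is complete, $\Omega$ is relatively compact.
\end{proof}

Our assumptions on $X$ are necessary, up to finitely many points.

\begin{prop}\label{prop:conv}
Let $A$ be a semisimple unital commutative Fr\'echet algebra with compact character space $X$.

\smnoind
(a) If $x\in X$ is isolated, then the characteristic function $e_x$ of $\{x\}$ belongs to $A$.

\smnoind
(b) If $A$ is amenable and Montel, then $X$ is metrizable and has only finitely many isolated points.
\end{prop}

\begin{proof}
The set $X$ is equicontinuous by the Banach--Steinhaus theorem.
After discarding finitely many seminorms, we may thus assume that every $A_n$ has character space $X$.

\smnoind
(a) By Shilov's idempotent theorem (see \cite[\S 2.4]{Dal}), each $A_n$ contains a unique idempotent whose Gelfand transform is $e_x$.
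Uniqueness makes these idempotents compatible, so they define an element of $A=\varprojlim A_n$.

\smnoind
(b) As $A$ is separable, $X$ is metrizable.
Fix $n$, and let $\{d_\alpha\}$ be an approximate diagonal for $A_n$ with bound $C_n$.
For an isolated point $x$, set $v_\alpha:=(\id\otimes x)(d_\alpha)\in A_n$.
Then $\|v_\alpha\|\leq C_n$ and $x(v_\alpha)=x(\mathrm m(d_\alpha))\to1$.
Moreover,
$$e_xv_\alpha-v_\alpha\ =\ (\id\otimes x)(e_x\cdot d_\alpha-d_\alpha\cdot e_x)\ \to\ 0.$$
The identity $e_xf=x(f)e_x$ holds in $A$ by semisimplicity, and hence in $A_n$ by density.
Therefore $v_\alpha\to e_x$ in $A_n$, and $p_n(e_x)\leq C_n$.

The functions $e_x$, for $x$ isolated, thus form a bounded subset of $A$, which must be relatively compact.
Their mutual distances in $C(X)$ equal $1$, so there are only finitely many of them.
\end{proof}

This establishes Theorem \ref{thm:main}(a).
Indeed, Proposition \ref{prop:conv}(b) is the implication (M2)$\Rightarrow$(M1).
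Conversely, suppose that (M1) holds, and let $F$ be the set of isolated points.
If $X=F$, we take $\BC^F$.
Otherwise $X\setminus F$ is compact and has no isolated points, and we take the direct sum of $\BC^F$ and the algebra that Theorem \ref{thm:exist} provides for $X\setminus F$.

\section{An application to approximate identities and derivations}

For Banach algebras, bounded one-sided approximate identities in the kernel of a character are closely tied to derivations into modules on which one side acts through that character (see \cite{KLP}).
In a Montel algebra a bounded net has a cluster point, and this turns the connection into an obstruction.

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
(b) The unitization of $M_x$ is $A$, so $M_x$ is amenable by Lemma \ref{lem:steps}(b).

\smnoind
(I1)$\Rightarrow$(I2).
By Proposition \ref{prop:conv}(a), the function $1-e_x$ is an identity for $M_x$.

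\smnoind
(I2)$\Rightarrow$(I3).
As $A$ is Montel and $M_x$ is closed, a bounded approximate identity for $M_x$ has a cluster point $e\in M_x$.
This element is an identity for $M_x$.
Hence
$$f\cdot e-e\cdot f\ =\ (f-f(x))e\ =\ f-f(x)\qquad(f\in A).$$

\smnoind
(I3)$\Rightarrow$(I1).
Suppose that $e\in M_x$ satisfies $(f-f(x))e=f-f(x)$ for all $f\in A$.
Since $A$ separates the points of $X$, we get $e(y)=1$ for $y\neq x$.
As $e$ is continuous and $e(x)=0$, the point $x$ is isolated.

\smnoind
(c) If $X$ is finite, then $\sum_xe_x\otimes e_x$ is a diagonal.
Conversely, let $\{d_\alpha\}$ be a bounded approximate diagonal for $A$, and let $x\in X$.
The net $v_\alpha:=(\id\otimes x)(d_\alpha)$ is bounded in $A$.
It satisfies $v_\alpha(x)\to1$ and $fv_\alpha\to0$ for $f\in M_x$.
Thus $\{v_\alpha(x)-v_\alpha\}$ is a bounded approximate identity for $M_x$.
By part (b), every point of the compact space $X$ is isolated, and so $X$ is finite.
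\end{proof}

Taking $X=[0,1]$, we obtain the answer to the problem stated in the Introduction.

\begin{cor}\label{cor:answer}
(a) There is a commutative amenable Fr\'echet--Montel algebra with no bounded approximate identity.

\smnoind
(b) There is a unital commutative amenable Fr\'echet--Montel algebra with no bounded approximate diagonal.
It can be chosen so that none of its non-zero proper closed ideals has a bounded approximate identity, and so that it has a continuous outer derivation into a reflexive Fr\'echet bimodule.
\end{cor}

\begin{proof}
Let $A$ be the algebra of Theorem \ref{thm:exist} for $X=[0,1]$.
By Theorem \ref{thm:main}, any $M_x$ is an example for (a), and $A$ has no bounded approximate diagonal.
A closed ideal of $A$ with a bounded approximate identity has an identity, by the Montel property.
This identity is $0$ or $1$, since $[0,1]$ is connected.
Finally, $M_x$ is Montel and hence reflexive, and the derivation in (I3) is outer.
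\end{proof}

In particular, neither reflexivity nor the Montel property can take the place of quasinormability in the results of \cite{Pir} on amenable algebras.

\section{Open questions}

Commutativity was used in Lemma \ref{lem:atom} to collect the letters of the highest level.
We do not know how far the construction extends without it.

\begin{quest}
Which separable nuclear $C^*$-algebras contain a dense, continuously embedded, amenable Fr\'echet--Montel subalgebra?
\end{quest}

The Grothendieck--K\"othe space has $\ell^1$, and hence every separable Banach space, as a quotient.
One may ask for a multiplicative version of this.

\begin{quest}
Is every separable amenable Banach algebra a quotient of an amenable Fr\'echet--Montel algebra?
\end{quest}

Lastly, the proof of Proposition \ref{prop:conv}(b) depends on semisimplicity.

\begin{quest}
Does Theorem \ref{thm:main}(a) remain true if the word ``semisimple'' is omitted?
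\end{quest}

\appendix

\section{Some known facts}

We record three standard facts that were used above, with short proofs.
For the first one, see also \cite{Pir}.

\begin{lem}\label{lem:steps}
Let $A$ be a Fr\'echet algebra.

\smnoind
(a) $A$ is amenable if and only if every $A_n$ is amenable.

\smnoind
(b) If the unitization of $A$ is amenable, then so is $A$.
\end{lem}

\begin{proof}
(a) Let $E$ be a Banach $A$-bimodule and let $D:A\to E^*$ be a continuous derivation.
For some $n$, both actions and the map $D$ are bounded with respect to $p_n$.
They then pass to $A_n$, so $D$ is inner if $A_n$ is amenable.
Conversely, a continuous derivation from $A_n$ to a dual Banach bimodule can be composed with the map $A\to A_n$, which has dense range.
If the composition is inner, then so is the original derivation.

\smnoind
(b) Let the adjoined unit act as the identity on the bimodule, and extend the derivation by sending this unit to $0$.
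\end{proof}

\begin{lem}\label{lem:bessel}
One has $\sup_{l\in\BZ}\big|\int_0^{2\pi}e^{i(y\sin s+ls)}\,ds\big|\to0$ as $y\in\BR$ and $|y|\to\infty$.
\end{lem}

\begin{proof}
Van der Corput's lemma (see \cite[Chapter VIII, \S 1.2]{Ste}) states that $|\int_Ie^{i\theta}|\leq C_0\Lambda^{-1/2}$, with an absolute constant $C_0$, whenever $\theta$ is real and smooth with $|\theta''|\geq\Lambda>0$ on the interval $I$.
For $0<\gamma<1$, the set $\{s\in[0,2\pi]:|\sin s|\geq\gamma\}$ consists of two intervals, and its complement has length at most $2\pi\gamma$.
The supremum is therefore at most $2C_0(\gamma|y|)^{-1/2}+2\pi\gamma$.
Let $|y|\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{lem}\label{lem:equi}
Let $X$ be a non-empty compact metric space without isolated points.

\smnoind
(a) $X$ carries a non-atomic Borel probability measure $\mu$ with full support.

\smnoind
(b) Let $\psi_1,\dots,\psi_N\in C(X)$, and let $\Xi_1,\dots,\Xi_N$ be unimodular Lipschitz functions on $\BR^K$, with means $\xi_1,\dots,\xi_N$ over $[0,2\pi]^K$.
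For any $\epsilon>0$, there is a Lipschitz map $b:X\to\BR^K$ with
$$\Big|\int\psi_k\,(\Xi_k\circ b)\,d\mu-\xi_k\int\psi_k\,d\mu\Big|\ <\ \epsilon\qquad(k=1,\dots,N).$$
\end{lem}

\begin{proof}
(a) Every non-empty open subset of $X$ contains a Cantor set, and hence carries a non-atomic probability measure.
Take a convex combination of such measures, with strictly positive coefficients, over a countable base.

\smnoind
(b) Divide $X$ into finitely many Borel sets on each of which every $\psi_k$ varies by at most $\epsilon/4$.
Since $\mu$ is non-atomic, there is a Borel map $b_0:X\to[0,2\pi]^K$ that is uniformly distributed on each of these sets of positive measure.
For $b_0$, the left-hand side above is at most $\epsilon/2$.
It now suffices to approximate $b_0$ in $L^1(\mu;\BR^K)$ by a Lipschitz map.
\end{proof}

\end{document}
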